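\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\renewcommand{\S}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\IP}[2]{\langle#1,#2\rangle}
\newcommand{\vn}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Energy decay for the free elastic flow]{Energy decay for the free elastic flow of arbitrary closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among closed curves, Euler's elastic energy has infimum zero and no critical points.
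We prove that its $L^2$-gradient flow, the free elastic flow, always approaches this infimum: for every closed initial curve, in any codimension, the energy decays polynomially with a universal exponent $\beta>0$.
The proof rests on a new monotone quantity, built by truncating the energy in such a way that all free elasticae remain critical points.
We also prove a sharp bound for the displacement of the flow, improve the known linear bound for the length to $O(t^{\frac12-\beta})$, and show that the length grows at the self-similar rate $t^{\frac14}$ exactly when the total curvature stays bounded.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$.
The elastic energy of a smooth immersion $\gamma:\S^1\to\R^n$ with curvature vector $\kappa$ is
\[
E[\gamma]=\frac12\int|\kappa|^2\,ds\,.
\]
Its $L^2(ds)$-gradient flow, with neither a penalty nor a constraint on the length $L$, is called the \emph{free elastic flow}:
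\begin{equation}\label{FEF}\tag{FEF}
\partial_t\gamma=-\Big(\nabla_s^2\kappa+\frac12|\kappa|^2\kappa\Big)\,,\qquad\gamma(\cdot,0)=\gamma_0\,.
\end{equation}
For $n=2$ it describes the Willmore flow of the cylinder over $\gamma$.
The theory begins with the following result of Dziuk--Kuwert--Sch\"atzle.

\begin{theorem}[{\cite[Theorem 3.2]{DKS02}}]\label{thm:existence}
For every smooth immersion $\gamma_0:\S^1\to\R^n$, \eqref{FEF} has a unique smooth solution $\gamma:\S^1\times[0,\infty)\to\R^n$.
\end{theorem}

If the length is penalised or fixed, the same paper shows that every solution subconverges, up to translations, to an elastica; see \cite{MP21,MPP21} for full convergence and further references.
The free flow cannot behave in this way.
Dilating a curve lowers its energy, so no closed curve is stationary and the infimum of $E$ is zero.
The counterpart of the convergence theorem would be that $E$ tends to zero along every solution.
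What is known about the long-time behaviour falls into three groups.

\begin{enumerate}
\item (Special solutions) Circles and the lemniscate of Bernoulli \cite{EGMWW15} expand self-similarly, with $L\sim t^{\frac14}$ and $E\sim t^{-\frac14}$.
So do the infinitely many `jellyfish' found by Andrews--Wheeler \cite{AW26}.
\item (Nearly circular curves) Miura--Wheeler \cite{MW25} proved that planar curves close to a multiply-covered circle become round after rescaling.
The closeness condition was weakened in \cite{AW25}, and other flows were treated in \cite{MW26}.
Novaga \cite{Nov26} showed that $LE$ is non-increasing below an explicit threshold.
\item (General curves) The length grows at most linearly \cite[(3.11)]{DKS02}, a bound that Miura--Wheeler expected to be far from the truth.
Also $E'\leq-cE^2/L^3$, see \cite[Lemma 2.1]{Nov26}, but this forces $E\to0$ only if $\int^\infty L^{-3}\,dt=\infty$.
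\end{enumerate}

In particular, to our knowledge it has been open whether the energy of a general solution tends to zero, even in the plane.
The obstacle is that \eqref{FEF} has non-closed stationary solutions, the \emph{free elasticae}, such as Euler's periodic rectangular elastica.
Bend $p$ periods of a free elastica into a large ring and normalise the energy to be one.
The resulting closed curve can dissipate energy at a rate as low as $p^{-6}$ (see Section \ref{subsec:special}).
Hence no inequality of the form $E'\leq-f(E)<0$ holds, and one has to exclude that a solution drifts through such configurations with $p\to\infty$.
In this paper we do so, with no assumption on the initial curve.

\subsection{Main results}

We write $E(t)$ and $L(t)$ for the energy and length of $\gamma(\cdot,t)$.
A constant is \emph{universal} if it depends on nothing, not even on $n$.

\begin{theorem}[Energy decay]\label{thm:decay}
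There are universal constants $\beta\in(0,\frac14)$ and $c>0$ such that every free elastic flow $\gamma:\S^1\times[0,\infty)\to\R^n$ satisfies
\[
E(t)\leq E(0)\Big(1+c\,\frac{E(0)}{L(0)^3}\,t\Big)^{-\beta}\qquad\text{for all }t\geq0\,.
\]
\end{theorem}

The second result controls the position of the curve, for which no maximum principle is available.

\begin{theorem}[Displacement]\label{thm:displacement}
There is a universal constant $C$ such that every free elastic flow $\gamma:\S^1\times[0,\infty)\to\R^n$ satisfies
\[
\dist\big(\gamma(u,t),\gamma_0(\S^1)\big)\leq C\big(E(0)\,t\big)^{\frac13}\qquad\text{for all }(u,t)\in\S^1\times[0,\infty)\,.
\]
\end{theorem}

\begin{rmk}\label{rmk:sharp}
The time scale $L(0)^3/E(0)$ in Theorem \ref{thm:decay} and the bound in Theorem \ref{thm:displacement} are optimal up to constant factors; see Section \ref{subsec:special}.
We do not determine the optimal $\beta$.
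Our proof uses no compactness argument and could give a numerical value, but that value would be small.
\end{rmk}

Together the two theorems show that every solution expands and flattens at polynomial rates.

\begin{cor}\label{cor:rates}
For every free elastic flow of closed curves in $\R^n$ there are constants $C,C_j$, depending on $\gamma_0$, such that for $t\geq1$ and $j\geq0$,
\[
C^{-1}t^{\beta}\leq L(t)\leq Ct^{\frac12-\beta}\,,\qquad
\vn{\gamma}_\infty\leq Ct^{\frac{1-\beta}{3}}\,,\qquad
\vn{\nabla_s^j\kappa}_\infty\leq C_jt^{-(j+1)\beta}\,.
\]
\end{cor}

Miura--Wheeler \cite{MW25} asked whether the length always grows like $t^{\frac14}$.
We characterise the solutions for which it does in terms of the total curvature $N(t):=\int|\kappa|\,ds$.

\begin{theorem}[The self-similar rate]\label{thm:quarter}
For a free elastic flow of closed curves in $\R^n$, the following are equivalent:
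\[
\text{\rm(i)}\ \ \sup_{t\geq0}N(t)<\infty\,,\qquad
\text{\rm(ii)}\ \ E(t)=O(t^{-\frac14})\,,\qquad
\text{\rm(iii)}\ \ L(t)=O(t^{\frac14})\,.
\]
If they hold, then $L(t)$ is comparable to $t^{\frac14}$ for $t\geq1$, and the constant-speed reparametrisations of $t^{-\frac14}\gamma(\cdot,t)$, $t\geq1$, form a precompact set of smooth immersions.
\end{theorem}

The proof of Theorem \ref{thm:decay} has the shape of Nash's argument for the heat equation \cite{Nash58}.
We first show that $\vn{\kappa}_\infty^6\leq-CEE'$, so the maximum of the curvature must become small.
The energy could still survive by spreading over a longer and longer curve.
To prevent this we need a bound on a quantity that decreases more slowly than $E$ under dilations, playing the part of the conserved mass.
Let $\ell$ denote the length scale, varying along the curve, at which the scale-invariant local energy equals one.
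We prove that for a universal $\varepsilon>0$,
\[
\int\ell^{\varepsilon}|\kappa|^2\,ds\quad\text{is comparable to a non-increasing functional.}
\]

This is the main step.
If one simply cuts off the energy at a scale $\lambda$, the time derivative contains errors that are linear in the velocity, and the dissipation does not control their integral over long times.
We add an explicit correction, made from the force and the bending moment of the curve, after which every free elastica is a critical point of the truncated energy.
The errors then become quadratic in the velocity and concentrate where $\ell$ is comparable to $\lambda$.
Averaging over $\lambda$ with the weight $\varepsilon\lambda^{\varepsilon-1}$ makes them small enough to be absorbed.

\begin{rmk}
Several ingredients have well-known relatives.
The balance laws for force and moment are classical in rod theory \cite{LS96}.
Correction terms for truncated energies are familiar from dispersive equations \cite{CKSTT03}, and the average over scales is a version of Widman's hole-filling \cite{Wid71}.
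For Theorem \ref{thm:displacement} we use Stampacchia's iteration \cite{Sta65}, in the spirit of finite propagation results for thin films \cite{Ber96}.
Energy estimates localised in the ambient space were used for elastic flows of complete curves in \cite{MR25}.
\end{rmk}

\subsection{Open problems}

Circles show that no exponent above $\frac14$ is possible in Theorem \ref{thm:decay}.
Is every $\beta<\frac14$ admissible, with $c$ depending on $\beta$?
By \eqref{eq:EN} below, the energy can decay polynomially more slowly than $t^{-\frac14}$ only if the total curvature grows polynomially along a sequence of times.
Our results give the upper bound $N\leq\sqrt{2LE}=O(t^{\frac14-\beta})$.

We also do not identify the asymptotic shape.
In the setting of Theorem \ref{thm:quarter} the rescaled flow has limits along subsequences, and one would like to know when they are self-similar expanders.
The functional constructed here is not scale-invariant and does not decide this.

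\section{Preliminaries}

\subsection{Notation}

Let $\S^1=\R/\Z$, with parameter $u$.
Subscripts $s$ and $t$ denote the arc-length derivative and the time derivative at fixed $u$.
We write $\tau=\gamma_s$ and $\kappa=\tau_s$, and $\nabla_sf$ is the normal part of $f_s$.
Integrals without a domain and the norms $\vn{\cdot}_p$ are taken over the curve with respect to $ds$, and $\bar f=\frac1L\int f\,ds$.
Unless stated otherwise, $C$ and $c$ are positive universal constants that may change between occurrences.
We abbreviate
\[
e:=\frac12|\kappa|^2\,,\qquad F:=\nabla_s^2\kappa+e\kappa\,,\qquad g:=\IP{\kappa}{F}\,,\qquad D:=\int|F|^2\,ds\,,
\]
so that \eqref{FEF} reads $\gamma_t=-F$.
If $\gamma$ is a solution, so is $\lambda^{-1}\gamma(\cdot,\lambda^4t)$ for $\lambda>0$.
By Fenchel's theorem,
\begin{equation}\label{eq:Fenchel}
LE\geq2\pi^2\,.
\end{equation}

For $v,v'\in\R^n$ let $v\wedge v'$ be the linear map $x\mapsto\IP{v'}{x}v-\IP{v}{x}v'$.
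The \emph{force} and the \emph{moment} of a curve are
\[
J:=\nabla_s\kappa+e\tau=\kappa_s+3e\tau\,,\qquad W:=\tau\wedge\kappa\,.
\]
Direct differentiation gives
\begin{equation}\label{eq:balance}
J_s=F\,,\qquad W_s=\tau\wedge J\,,\qquad\IP{J}{\tau}=e\,,\qquad|J|^2=3e^2-g+e_{ss}\,.
\end{equation}
Thus free elasticae are the curves with constant force.
Since $|J|^2=|\nabla_s\kappa|^2+e^2$, we have the pointwise bounds
\begin{equation}\label{eq:pointwise}
e\leq|J|\,,\qquad|\kappa|\leq1+|J|\,,\qquad|\kappa_s|\leq2|J|\,,\qquad|e_s|\leq|\kappa||J|\,,
\end{equation}
which we use freely.

\subsection{Evolution equations}

\begin{lem}\label{lem:evolution}
Along a free elastic flow, $\partial_t(ds)=g\,ds$, $\partial_s\partial_t=\partial_t\partial_s+g\partial_s$, $\tau_t=-F_s-g\tau$, and
\begin{align}
\partial_t(\tau\,ds)&=-F_s\,ds\,,\qquad\partial_t(\kappa\,ds)=-(F_s+g\tau)_s\,ds\,,\label{eq:evtau}\\
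\partial_t(e\,ds)&=\big(-|F|^2+2\IP{J}{F}_s-g_{ss}\big)\,ds\,,\label{eq:eve}\\
W_t&=-(\tau\wedge F)_{ss}+3(\kappa\wedge F)_s-2\kappa_s\wedge F-3gW\,.\label{eq:evW}
\end{align}
In particular, $E'=-D$ and $L'=\int g\,ds$.
\end{lem}

\begin{proof}
As $F$ is normal, $\partial_t|\gamma_u|=g|\gamma_u|$.
This gives the first three formulae, and \eqref{eq:evtau} follows from $\tau\,ds=\gamma_u\,du$ and $\kappa\,ds=\tau_u\,du$.
Next, $\tau_t=-\nabla_sF$ and $\kappa_t=(\tau_t)_s-g\kappa$, so
\[
\partial_t(e\,ds)=-\big(\IP{\kappa}{\nabla_s^2F}+ge\big)\,ds\,.
\]
Inserting $\IP{\kappa}{\nabla_s^2F}=g_{ss}-2\IP{J}{F}_s+\IP{\nabla_s^2\kappa}{F}$ yields \eqref{eq:eve}.
Finally, we have $W_t=(\tau\wedge\tau_t)_s+2\tau_t\wedge\kappa-gW$, where
\[
\tau\wedge\tau_t=-(\tau\wedge F)_s+\kappa\wedge F\,,\qquad
\tau_t\wedge\kappa=(\kappa\wedge F)_s-\kappa_s\wedge F-gW\,.\qedhere
\]
\end{proof}

\subsection{Special solutions}\label{subsec:special}

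The following closed helices in $\R^4=\mathbb{C}^2$ are explicit examples of slowly moving rings.
For an integer $p\geq2$ and $s\in\R/2\pi p\Z$, let
\[
\Gamma_p(s)=\bigg(p\sqrt{\frac{p^2-2}{3(p^2-1)}}\,\exp\frac{is}{p}\,,\ \sqrt{\frac{2p^2-1}{3(p^2-1)}}\,\exp(is)\bigg)\,.
\]
This curve has unit speed and $3e=1+p^{-2}$.
Hence $F=\kappa_{ss}+3e\kappa=-p^{-2}\Gamma_p$, and
\[
\gamma(\cdot,t)=(1+4p^{-2}t)^{\frac14}\,\Gamma_p
\]
solves \eqref{FEF}.
The quantities $L(0)$, $E(0)$ and $|\Gamma_p|$ are all comparable to $p$.
So $D(0)$ is comparable to $p^{-6}E(0)^5$, and the time needed to halve the energy is comparable to $L(0)^3/E(0)$.
At time $t=p^2$ the curve has moved a distance comparable to $p$, that is, to $(E(0)t)^{\frac13}$, while the scale-invariant time $E(0)^4t$ is as large as we please.
This proves the optimality claimed in Remark \ref{rmk:sharp}.
The jellyfish of \cite{AW26} are planar rings of the same kind, with the rectangular elastica in place of the helix.

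\section{Decay of the energy}

This section is devoted to Theorem \ref{thm:decay}.
We begin with the inequality of Nash type, which is where the closedness of the curve enters.

\begin{lem}\label{lem:Nash}
Every smooth closed immersed curve satisfies
\begin{equation}\label{eq:Jsup}
\vn{J}_\infty^2\leq16LD\,,\qquad E^2\leq L^3D\,,
\end{equation}
and
\begin{equation}\label{eq:Nash}
\vn{\kappa}_\infty^6\leq CED\,.
\end{equation}
\end{lem}

\begin{proof}
Since $\int\tau\,ds=0$, we have $E=\int\IP{J-\bar J}{\tau}\,ds\leq L\vn{J-\bar J}_\infty$.
Also $\bar J=3\overline{e\tau}$, so $|\bar J|\leq3E/L$ and therefore
\[
\vn{J}_\infty\leq4\vn{J-\bar J}_\infty\,.
\]
As $\vn{J-\bar J}_\infty\leq\vn{F}_1\leq\sqrt{LD}$, this proves \eqref{eq:Jsup}.

Put $K=\vn{\kappa}_\infty$.
Any $f$ with $\bar f=0$ obeys $\vn{f}_\infty^2\leq2\vn{f}_2\vn{f_s}_2$.
Applying this to $J-\bar J$ and to $\kappa$, we obtain
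\[
K^8\leq C\vn{J}_\infty^4\leq CD\vn{J}_2^2\qquad\text{and}\qquad K^4\leq CE\vn{J}_2^2\,.
\]
Integrating the last identity in \eqref{eq:balance} gives $\vn{J}_2^2\leq\frac32K^2E+\sqrt{2ED}$.
If $\sqrt{ED}\leq K^2E$, the first of the two displayed bounds becomes $K^8\leq CK^2ED$.
Otherwise $K^2\leq\sqrt{D/E}$, and the second becomes $K^4\leq CE\sqrt{ED}$.
In both cases \eqref{eq:Nash} follows.
\end{proof}

We now construct the truncated energy, first at unit scale.
Let $\rho(s):=\frac1\pi\sech s$.
This kernel has integral one, is comparable to $\exp(-|s|)$, and satisfies $|\rho'|\leq\rho\leq1$ and $|\rho^{(j)}|\leq C\rho$ for $j\leq4$.
We regard functions on the curve as $L$-periodic functions of arc-length, and let $*$ be convolution on $\R$.
The \emph{local energy}, \emph{local force} and \emph{local dissipation} are
\[
m:=\rho*e\,,\qquad P:=\rho*J=\rho'*\kappa+3\rho*(e\tau)\,,\qquad q:=\rho^{\frac12}*|F|^2\,.
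\]
Note that $m>0$, and that
\begin{equation}\label{eq:slow}
|m_s|\leq m\,,\qquad|m_{ss}|\leq Cm\,,\qquad|q_s|\leq q\,.
\end{equation}

\begin{lem}\label{lem:static}
On every closed curve,
\begin{gather}
|\partial_s^jP|\leq C(\sqrt m+m)\quad(0\leq j\leq3)\,,\qquad|\partial_s^jP|\leq C\sqrt q\quad(1\leq j\leq3)\,,\label{eq:Pbounds}\\
|J(\sigma)-P(s)|\leq C\sqrt{q(s)}\,\rho(s-\sigma)^{-\frac14}\quad(s,\sigma\in\R)\,,\label{eq:JP}\\
m\leq|P|+C\sqrt q\,.\label{eq:mP}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{eq:Pbounds}, apply the Cauchy--Schwarz inequality to the two expressions
\[
\partial_s^jP=\rho^{(j+1)}*\kappa+3\rho^{(j)}*(e\tau)\,,\qquad\partial_s^jP=\rho^{(j-1)}*F\,.
\]
Since $J_s=F$, we also have
\[
|J(\sigma)-J(s)|\leq\sqrt{q(s)}\,\bigg|\int_s^\sigma\rho(s-\sigma')^{-\frac12}\,d\sigma'\bigg|^{\frac12}\leq C\sqrt{q(s)}\,\rho(s-\sigma)^{-\frac14}\,.
\]
Integrating against $\rho(s-\sigma)\,d\sigma$ shows $|P(s)-J(s)|\leq C\sqrt{q(s)}$, and \eqref{eq:JP} follows.
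Finally, $m\leq\rho*|J|$, so \eqref{eq:JP} implies \eqref{eq:mP}.
\end{proof}

The next lemma bounds the time derivatives of the local quantities.
It is important that the bound grows only linearly in $q$.

\begin{lem}\label{lem:dynamic}
Along a free elastic flow, at every point where $m\leq3$,
\[
|m_t|+|P_t|+|\partial_t(P_s)|\leq C(\sqrt q+q)\,.
\]
\end{lem}

\begin{proof}
Each of $m$, $P$, $P_s$ is a linear combination of terms $k*f$ with $k\in\{\rho,\rho',\rho''\}$ and $f\in\{e,\kappa,e\tau\}$.
Measure signed arc-length $\sigma$ from the point in question, write $q=q(0)$, and set $\varphi(\sigma)=k(-\sigma)$.
Then
\begin{equation}\label{eq:dtconv}
\partial_t(k*f)=\int_\R\varphi\,\partial_t(f\,d\sigma)+\int_\R\varphi'(\sigma)f(\sigma)\bigg(\int_0^\sigma g\,d\sigma'\bigg)d\sigma\,.
\end{equation}
By Lemma \ref{lem:evolution} and integration by parts, the first term is the integral over $\R$ of
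\begin{align*}
&-\varphi|F|^2-2\varphi'\IP{J}{F}-\varphi''g&&\text{if }f=e\,,\\
&-\varphi''F+\varphi'g\tau&&\text{if }f=\kappa\,,\\
&-\varphi|F|^2\tau-2(\varphi\tau)'\IP{J}{F}-(\varphi\tau)''g+(\varphi e)'F-\varphi eg\tau&&\text{if }f=e\tau\,.
\end{align*}
By \eqref{eq:pointwise}, each of these is bounded by $C\rho|F|^2+C\rho(1+|J|)(1+|\kappa|)|F|$.

Since $m(0)\leq3$, Lemma \ref{lem:static} gives $|P(0)|\leq C$ and then
\[
|f|\leq C(1+|J|)\leq C(1+\sqrt q)\,\rho^{-\frac14}\qquad\text{on }\R\,.
\]
Hence, by Fubini's theorem and the exponential decay of $\rho$, the second term in \eqref{eq:dtconv} is at most $C(1+\sqrt q)\int_\R\rho^{\frac34}|g|\,d\sigma$ in norm.
Altogether,
\[
|\partial_t(k*f)|\leq Cq+C(1+\sqrt q)\int_\R\rho^{\frac34}(1+|\kappa|)|F|\,d\sigma\,.
\]
The last integral is at most $\big(\int_\R\rho(1+|\kappa|)^2\,d\sigma\big)^{\frac12}\sqrt q\leq C\sqrt q$.
\end{proof}

Using \eqref{eq:Pbounds}, fix a universal $m_0\in(0,1)$ such that $|P|<1$ wherever $m\leq m_0$.
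All our error terms will be supported in the \emph{transition set}
\[
U:=\{m_0\leq m\leq3\}\,.
\]
To estimate them we use the weight $w(x):=\min\{x,x^{-1}\}^{\frac14}$, $x>0$.

\begin{lem}\label{lem:transition}
On every closed curve, $\int_{\{m\leq3\}}(1+e)\,ds\leq CL$ and
\[
\int_U(1+e)\,ds\leq C\int w(m)\,e\,ds\,,\qquad
\int_U\big(q(1+e)+|F|^2\big)\,ds\leq C\int w(m)|F|^2\,ds\,.
\]
\end{lem}

\begin{proof}
Let $\tilde U\subset\tilde V\subset\R$ be the periodic lifts of $U$ and $\{m\leq3\}$.
If an interval of unit length meets $\tilde V$, the integral of $e$ over it is at most $3/\rho(1)$.
Summing over such intervals, we find
\begin{equation}\label{eq:unit}
\int_{\tilde V}\rho(s-\sigma)^{\frac14}(1+e(s))\,ds\leq C\qquad\text{for all }\sigma\in\R\,.
\end{equation}
Integration over $\sigma\in[0,L]$ gives the first claim.

If $s\in\tilde U$, then $|\log m(\sigma)|\leq C+|s-\sigma|$ by \eqref{eq:slow}, and thus $\rho(s-\sigma)^{\frac14}\leq Cw(m(\sigma))$.
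Together with \eqref{eq:unit}, this shows that for any $f\geq0$ on the curve,
\begin{align*}
\int_U(1+e)\,(\rho^{\frac12}*f)\,ds
&=\int_0^Lf(\sigma)\int_{\tilde U}\rho(s-\sigma)^{\frac12}(1+e(s))\,ds\,d\sigma\\
&\leq C\int w(m)f\,ds\,.
\end{align*}
Now take $f=e$ and $f=|F|^2$, noting that $\rho^{\frac12}*e\geq m_0$ and $w(m)\geq c$ on $U$.
\end{proof}

Fix a smooth function $\chi$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$.
Fix also $a\in C_c^\infty((1,2))$ with $\int_1^2a(z)\,dz=2$, and put
\[
b(z):=1-za(z)-\frac12\int_0^za(z')\,dz'\,.
\]
Then $b=1$ on $[0,1]$, $b=0$ on $[2,\infty)$, and
\begin{equation}\label{eq:ODE}
2b'+2za'+3a=0\,.
\end{equation}
Writing $z:=|P|^2$ from now on, we define the \emph{truncated energy}
\begin{equation}\label{eq:G}
G[\gamma]:=\int\chi(m)\Big[b(z)\,e+a(z)\big(z\IP{P}{\tau}+\IP{P_s}{WP}\big)\Big]\,ds\,.
\end{equation}
The term with $b$ retains the energy where the force is small.
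The terms with $a$ are the correction.
The following is the key estimate of the paper.

\begin{prop}\label{prop:key}
There is a universal $C_*\geq1$ such that every closed curve satisfies
\begin{equation}\label{eq:Gsize}
|G|\leq C_*\min\{E,L\}\,,\qquad\bigg|G-\int_{\{m\leq1\}}e\,ds\bigg|\leq C_*\int w(m)\,e\,ds\,,
\end{equation}
and every free elastic flow satisfies
\begin{equation}\label{eq:Gevol}
\bigg|\frac{d}{dt}G+\int_{\{m\leq1\}}|F|^2\,ds\bigg|\leq C_*\int w(m)|F|^2\,ds\,.
\end{equation}
\end{prop}

\begin{proof}
Set $\phi:=\chi(m)b(z)$ and $\alpha:=\chi(m)a(z)$.
On the open set complementary to $U$ we have $\alpha=0$, and $\phi$ is locally constant and equal to the indicator function of $\{m\leq1\}$.
On $U$ the integrand of $G$ is bounded by $C(1+e)$.
So \eqref{eq:Gsize} follows from Lemma \ref{lem:transition}.
By the same lemma, it suffices for \eqref{eq:Gevol} to show that
\begin{equation}\label{eq:goal}
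\bigg|\frac{d}{dt}G+\int\phi|F|^2\,ds\bigg|\leq CY\,,\qquad Y:=\int_U\big(q(1+e)+|F|^2\big)\,ds\,.
\end{equation}

Let $\delta:=\min\{1,\sqrt q\}$.
By Lemma \ref{lem:static}, on $U$ we have
\begin{equation}\label{eq:onU}
\begin{gathered}
|P|\leq C\,,\qquad|P_s|+|P_{ss}|+|P_{sss}|\leq C\delta\,,\\
|J-P|\leq C\sqrt q\,,\qquad\delta(1+|J|)\leq C\sqrt q\,.
\end{gathered}
\end{equation}
Moreover, \eqref{eq:mP} shows that $q\geq c$ wherever $m\geq2$ and $z\leq2$.
Therefore
\begin{equation}\label{eq:active}
\text{any term below containing a derivative of $\chi$ vanishes unless $q\geq c$.}
\end{equation}
Combining this with \eqref{eq:slow} and \eqref{eq:onU}, we obtain
\begin{equation}\label{eq:weights}
|\phi_s|+|\phi_{ss}|+|\alpha_s|+|\alpha_{ss}|\leq C\delta\,.
\end{equation}

Noting that $P_s\,ds=P_u\,du$, we split $\frac{d}{dt}G=I_1+I_2+I_3$.
In $I_1$ the time derivative falls on $e\,ds$, $\tau\,ds$ and $W$, in $I_2$ it falls on $m$, and in $I_3$ it falls on $P$ and $P_u$.

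\emph{The term $I_1$.}
By \eqref{eq:evtau} and \eqref{eq:eve},
\[
I_1=-\int\phi|F|^2\,ds+\int\IP{(\alpha zP)_s-2\phi_sJ-\phi_{ss}\kappa}{F}\,ds+\int\alpha\IP{P_s}{W_tP}\,ds\,.
\]
In the last integral we insert \eqref{eq:evW} and integrate by parts, so that up to two derivatives fall on $\alpha$, $P_s$ and $P$.
Every resulting term has a factor $P_s$, $P_{ss}$ or $P_{sss}$.
Hence \eqref{eq:pointwise}, \eqref{eq:onU} and \eqref{eq:weights} give
\[
\bigg|I_1+\int\phi|F|^2\,ds\bigg|\leq C\int_U\delta(1+|J|)|F|\,ds\leq C\int_U\sqrt q\,|F|\,ds\leq CY\,.
\]

\emph{The term $I_2$.}
This is the integral \eqref{eq:G} with $\chi(m)$ replaced by $\chi'(m)m_t$.
By \eqref{eq:active} and Lemma \ref{lem:dynamic}, $|m_t|\leq Cq$ wherever the integrand is non-zero.
So $|I_2|\leq CY$.

\emph{The term $I_3$.}
We have $I_3=\SR(P_t)$, where for a vector field $\xi$ along the curve,
\begin{align*}
\SR(\xi)&:=\int2\chi\IP{P}{\xi}\Big[b'e+a'\big(z\IP{P}{\tau}+\IP{P_s}{WP}\big)+a\IP{P}{\tau}\Big]\,ds\\
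&\qquad+\int\alpha\Big[z\IP{\xi}{\tau}+\IP{P_s}{W\xi}+\IP{\xi_s}{WP}\Big]\,ds\,.
\end{align*}
Both integrands vanish outside $U$.
We need two bounds for this linear functional.
The first is immediate from \eqref{eq:onU}:
\begin{equation}\label{eq:R1}
|\SR(\xi)|\leq C\int_U\big(|\xi|(1+e)+|\xi_s||\kappa|\big)\,ds\,.
\end{equation}
For the second, integrate the last term by parts:
\[
\int\alpha\IP{\xi_s}{WP}\,ds=-\int\IP{\xi}{\alpha W_sP+\alpha WP_s+\alpha_sWP}\,ds\,.
\]
After this, all terms containing $P_s$ or $\alpha_s$ are bounded by $C\delta|\kappa||\xi|\leq C\sqrt q\,|\xi|$.
In the other terms we use \eqref{eq:balance} and $|J-P|\leq C\sqrt q$ to write
\[
e=\IP{P}{\tau}+O(\sqrt q)\,,\qquad W_sP=(\tau\wedge J)P=z\tau-\IP{P}{\tau}P+O(\sqrt q)\,.
\]
The two terms $\pm\alpha z\IP{\xi}{\tau}$ cancel.
Up to an error of at most $C\sqrt q\,|\xi|$, the integrand is then
\[
\chi\IP{P}{\xi}\IP{P}{\tau}\big(2b'+2za'+2a+a\big)\,,
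\]
which is zero by \eqref{eq:ODE}.
We conclude that
\begin{equation}\label{eq:R2}
|\SR(\xi)|\leq C\int_U\sqrt q\,|\xi|\,ds\,.
\end{equation}

We use \eqref{eq:R2} where $q$ is small and \eqref{eq:R1} where it is large.
To this end write $P_t=\xi_1+\xi_2$ with
\[
\xi_1:=\frac{1}{1+q}P_t\,,\qquad\xi_2:=\frac{q}{1+q}P_t\,.
\]
By Lemma \ref{lem:dynamic}, $|\xi_1|\leq C\sqrt q$ on $U$, so $|\SR(\xi_1)|\leq CY$ by \eqref{eq:R2}.
Since $\partial_s(P_t)=\partial_t(P_s)+gP_s$ and $|q_s|\leq q$, the same lemma gives
\[
|\xi_2|\leq Cq\,,\qquad|\partial_s\xi_2|\leq Cq+C\delta|\kappa||F|\qquad\text{on }U\,.
\]
Inserting this in \eqref{eq:R1} and using $\delta e\leq C\sqrt q$, we get
\[
|\SR(\xi_2)|\leq C\int_U\big(q(1+e)+\sqrt q\,|F|\big)\,ds\leq CY\,.
\]
This proves \eqref{eq:goal}.
\end{proof}

Next we let the scale vary.
For $\lambda>0$ set
\[
G_\lambda[\gamma]:=\lambda^{-1}G[\lambda^{-1}\gamma]\,,\qquad
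m_\lambda(s):=\lambda\int_\R\rho\Big(\frac{s-\sigma}{\lambda}\Big)e(\sigma)\,d\sigma\,,
\]
so that $m_\lambda$ is the local energy of $\lambda^{-1}\gamma$ at the corresponding point.
By rescaling, Proposition \ref{prop:key} holds with $G_\lambda$ and $m_\lambda$ in place of $G$ and $m$, except that its first bound becomes
\begin{equation}\label{eq:Glambda}
|G_\lambda|\leq C_*\min\{E,\lambda^{-2}L\}\,.
\end{equation}
The ratio $m_\lambda/\lambda$ is positive and non-decreasing in $\lambda$, and $m_\lambda\leq\lambda^2\vn{e}_\infty$.
So at each point there is a unique \emph{local scale} $\ell>0$ with $m_\ell=1$.
It is continuous in $(u,t)$ and satisfies
\begin{equation}\label{eq:ell}
\ell\geq\vn{\kappa}_\infty^{-1}\,,\qquad m_\lambda\leq1\iff\lambda\leq\ell\,,\qquad w(m_\lambda)\leq w(\lambda/\ell)\,.
\end{equation}
With $\varepsilon:=1/(24C_*)$, our monotone quantity is
\[
\SG[\gamma]:=\varepsilon\int_0^\infty\lambda^{\varepsilon-1}G_\lambda[\gamma]\,d\lambda\,.
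\]

\begin{prop}\label{prop:monotone}
Every closed curve satisfies
\[
\frac12\int\ell^\varepsilon e\,ds\leq\SG\leq\frac32\int\ell^\varepsilon e\,ds\,,\qquad\SG\leq CE\Big(\frac LE\Big)^{\frac\varepsilon2}\,.
\]
Along every free elastic flow, for $0\leq t_1\leq t_2$,
\[
\SG(t_2)+\frac12\int_{t_1}^{t_2}\!\int\ell^\varepsilon|F|^2\,ds\,dt\leq\SG(t_1)\,.
\]
\end{prop}

\begin{proof}
Splitting the integral at $\lambda=\sqrt{L/E}$ and using \eqref{eq:Glambda}, we see that it converges absolutely and that $\SG\leq CE(L/E)^{\varepsilon/2}$.
Since $\varepsilon\leq\frac18$, at each point of the curve \eqref{eq:ell} gives
\[
\varepsilon\int_{\{\lambda\,:\,m_\lambda\leq1\}}\lambda^{\varepsilon-1}\,d\lambda=\ell^\varepsilon
\]
and
\[
C_*\varepsilon\int_0^\infty\lambda^{\varepsilon-1}w(m_\lambda)\,d\lambda
\leq C_*\varepsilon\bigg(\frac{1}{\frac14+\varepsilon}+\frac{1}{\frac14-\varepsilon}\bigg)\ell^\varepsilon
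\leq12C_*\varepsilon\,\ell^\varepsilon=\frac12\ell^\varepsilon\,.
\]
Now take the second inequality of \eqref{eq:Gsize} and the integral of \eqref{eq:Gevol} over $[t_1,t_2]$, both at scale $\lambda$.
Integrating them against $\varepsilon\lambda^{\varepsilon-1}\,d\lambda$ and applying Fubini's theorem proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By \eqref{eq:ell} and Proposition \ref{prop:monotone}, at every time $t$,
\[
E(t)\leq\vn{\kappa}_\infty^\varepsilon\int\ell^\varepsilon e\,ds\leq2\vn{\kappa}_\infty^\varepsilon\,\SG(0)\leq C\vn{\kappa}_\infty^\varepsilon E(0)\Big(\frac{L(0)}{E(0)}\Big)^{\frac\varepsilon2}\,.
\]
Let $y:=E(t)/E(0)$.
Using \eqref{eq:Nash} and $E'=-D$, we deduce
\[
y^{\frac6\varepsilon}\leq C\frac{L(0)^3}{E(0)^3}ED=-C\frac{L(0)^3}{E(0)}\,yy'\,.
\]
With $\beta:=\varepsilon/(6-2\varepsilon)$, this says that $(y^{-1/\beta})'\geq cE(0)/L(0)^3$.
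Since $y(0)=1$, the theorem follows by integration.
\end{proof}

\section{Position and length}

To prove Theorem \ref{thm:displacement} we estimate how fast energy can enter a ball.
The flux involves $|J|^2$, which is controlled by the following local relative of Lemma \ref{lem:Nash}.

\begin{lem}\label{lem:local}
Let $\psi$ be a smooth function on a closed curve with $0\leq\psi\leq1$ and $|\psi_s|\leq2/r$, and set $\SE:=\int_{\{\psi>0\}}e\,ds$.
For every $\eta\in(0,1)$ there is $C_\eta$, depending only on $\eta$, such that
\[
r^{-2}\int\psi^2|J|^2\,ds\leq\eta\int\psi^4|F|^2\,ds+C_\eta\big(r^{-3}\SE^2+r^{-4}\SE\big)\,.
\]
\end{lem}

\begin{proof}
By scaling, let $r=1$.
Put $I:=\int\psi^2|J|^2\,ds$, $X:=\int\psi^4|F|^2\,ds$, $\Psi:=\max\psi$ and $\theta:=\sqrt\eta/16$.

If $L\leq\theta\Psi$, then $\psi\geq\Psi/2$ everywhere, and \eqref{eq:Jsup} gives
\[
I\leq16\Psi^2L^2D\leq16\theta^2\Psi^4D\leq\eta X\,.
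\]
If instead $L>\theta\Psi$, then $\psi^4/L\leq\psi^2/\theta$, and so
\[
\vn{\psi^2J}_\infty^2\leq\frac1L\int\psi^4|J|^2\,ds+\int\big|(\psi^4|J|^2)_s\big|\,ds\leq C_\eta I+2\sqrt{IX}\,.
\]
Multiplying the last identity in \eqref{eq:balance} by $\psi^2$ and integrating, we find
\begin{align*}
I&=\int\big(3\psi^2e^2-\psi^2g-2\psi\psi_se_s\big)\,ds
\leq3\SE\vn{\psi^2J}_\infty+\sqrt{2\SE X}+C\sqrt{\SE I}\\
&\leq C_\eta\Big(\SE\sqrt I+\SE(IX)^{\frac14}+\sqrt{\SE X}+\sqrt{\SE I}\Big)\,.
\end{align*}
The claim follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:displacement}]
The estimate is invariant under parabolic rescaling, so it suffices to prove it at time $1$.
Let $x_0$ be a point of $\gamma(\S^1,1)$ with $R_0:=\dist(x_0,\gamma_0(\S^1))>0$.
We must show that $R_0^3\leq CE(0)$.
For $0<R\leq R_0$ let $B_R$ be the open ball of radius $R$ about $x_0$, and set
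\[
A(R):=\sup_{0\leq t\leq1}\int_{\{\gamma\in B_R\}}e\,ds+\int_0^1\!\int_{\{\gamma\in B_R\}}|F|^2\,ds\,dt\leq2E(0)\,.
\]
For $0<r\leq R/2$ choose a radial cut-off $\zeta\in C_c^\infty(B_R)$ with $0\leq\zeta\leq1$, $\zeta=1$ on $B_{R-r}$, $|\nabla\zeta|\leq2/r$, and with Hessian of operator norm at most $C/r^2$.
Then $\psi:=\zeta\circ\gamma$ vanishes at $t=0$ and satisfies
\[
|\psi_s|\leq2r^{-1}\,,\qquad|\psi_{ss}|\leq Cr^{-2}+2r^{-1}|\kappa|\,,\qquad|\psi_t|\leq2r^{-1}|F|\,.
\]

\emph{Step 1: a recursive upper bound.}
By \eqref{eq:eve} and \eqref{eq:pointwise},
\begin{align*}
\frac{d}{dt}\int\psi^4e\,ds+\int\psi^4|F|^2\,ds
&=\int\Big((\psi^4)_t\,e-2(\psi^4)_s\IP{J}{F}-(\psi^4)_{ss}\,g\Big)\,ds\\
&\leq C\int\psi^2|F|\big(r^{-1}\psi|J|+r^{-2}|\kappa|\big)\,ds\\
&\leq\frac14\int\psi^4|F|^2\,ds+Cr^{-2}\int\psi^2|J|^2\,ds+Cr^{-4}A(R)\,.
\end{align*}
We apply Lemma \ref{lem:local} with a small universal $\eta$ and integrate in time.
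This yields a universal $C_1\geq1$ with
\begin{equation}\label{eq:recursion}
A(R-r)\leq C_1\big(r^{-3}A(R)^2+r^{-4}A(R)\big)\,.
\end{equation}

\emph{Step 2: a lower bound.}
We claim that for a universal $c_1>0$,
\begin{equation}\label{eq:lower}
A(R)\geq c_1\min\{R^3,R^{-1}\}\qquad\text{for }0<R\leq R_0\,.
\end{equation}
Take $r=R/2$ and let $\Lambda(t):=\int\psi^2\,ds$.
Then $\Lambda(0)=0$ and
\[
\Lambda'=\int(\psi^2g+2\psi\psi_t)\,ds\leq\bigg(\int_{\{\gamma\in B_R\}}|F|^2\,ds\bigg)^{\frac12}\Big(\sqrt{2A(R)}+CR^{-1}\sqrt\Lambda\Big)\,.
\]
Integrating and absorbing, we get $\sup_{[0,1]}\Lambda\leq C(1+R^{-2})A(R)$.
The curve $\gamma(\cdot,1)$ passes through $x_0$.
If it leaves $B_{R/2}$, then $\Lambda(1)\geq R/2$ and \eqref{eq:lower} follows.
If it does not, then at time $1$,
\[
L=-\int\IP{\gamma-x_0}{\kappa}\,ds\leq\frac R2\sqrt{2LE}\,.
\]
With \eqref{eq:Fenchel} this gives $A(R)\geq E(1)\geq2\pi/R$, and again \eqref{eq:lower} holds.

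\emph{Step 3: iteration.}
Let $h:=4C_1$ and let $M\geq40h$ be a constant to be fixed.
Suppose that $R_0\geq M$ and $2E(0)\leq A_0:=(R_0/M)^3$.
Define
\[
A_j:=2^{-j}A_0\,,\qquad r_j:=h\max\{1,A_j^{\frac13}\}\,,\qquad R_{j+1}:=R_j-r_j\,,\qquad k:=\Big\lfloor\frac{R_0}{8h}\Big\rfloor\,.
\]
Then $\sum_{j<k}r_j\leq hk+5hR_0/M\leq R_0/4$.
So $R_k\geq\frac34R_0\geq1$, and $r_j\leq R_j/2$ for $j<k$.
Since $C_1(r_j^{-3}A_j+r_j^{-4})\leq\frac12$, induction using \eqref{eq:recursion} shows that $A(R_j)\leq A_j$ for $j\leq k$.
Comparing with \eqref{eq:lower}, we obtain
\[
c_1R_0^{-1}\leq A(R_k)\leq2^{1-R_0/(8h)}R_0^3\,.
\]
This is false for all $R_0\geq M$ once $M$ is a sufficiently large universal constant.

Therefore either $R_0^3\leq2M^3E(0)$ or $R_0\leq M$.
In the second case \eqref{eq:lower} gives $2E(0)\geq A(R_0)\geq c_1M^{-4}R_0^3$, which finishes the proof.
\end{proof}

It remains to turn energy decay into information on the geometry.
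Here we use the higher-order estimate of Dziuk--Kuwert--Sch\"atzle \cite[(3.6), (2.16)]{DKS02}: for every $j\geq1$, along a free elastic flow,
\begin{equation}\label{eq:DKS}
\frac{d}{dt}\vn{\nabla_s^j\kappa}_2^2+\vn{\nabla_s^{j+2}\kappa}_2^2\leq C(j,n)\,E^{2j+5}\,.
\end{equation}

\begin{prop}\label{prop:transfer}
Let $0<\mu\leq\frac14$, and suppose that a free elastic flow satisfies $E(t)=O(t^{-\mu})$.
Then there are constants $C,C_j$, depending on the solution, such that for $t\geq1$ and $j\geq0$,
\[
C^{-1}t^{\mu}\leq L(t)\leq Ct^{\frac12-\mu}\,,\qquad
\vn{\gamma}_\infty\leq Ct^{\frac{1-\mu}{3}}\,,\qquad
\vn{\nabla_s^j\kappa}_\infty\leq C_jt^{-(j+1)\mu}\,.
\]
\end{prop}

\begin{proof}
The lower bound for $L$ is \eqref{eq:Fenchel}.
Since $|L'|\leq\sqrt{2ED}=\sqrt{-(E^2)'}$, for $t_1\leq t_2$ we have
\[
|L(t_2)-L(t_1)|\leq E(t_1)\sqrt{t_2-t_1}\,.
\]
Theorem \ref{thm:displacement} with initial time $t_1$ gives
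\[
\vn{\gamma(\cdot,t_2)}_\infty\leq\vn{\gamma(\cdot,t_1)}_\infty+C\big(E(t_1)(t_2-t_1)\big)^{\frac13}\,.
\]
Summing both estimates over dyadic time intervals proves the upper bounds for $L$ and $\gamma$.

Now fix $t\geq1$ and let $H:=E(t/2)+t^{-\frac14}\leq Ct^{-\mu}$ and $y_j:=\vn{\nabla_s^j\kappa}_2^2$.
For $j\geq1$, integration by parts gives the interpolation inequality $y_j^{1+2/j}\leq y_0^{2/j}y_{j+2}$.
So by \eqref{eq:DKS}, on $[t/2,t]$,
\[
y_j'\leq-(2H)^{-\frac2j}y_j^{1+\frac2j}+C_jH^{2j+5}\,.
\]
Whatever the value of $y_j(t/2)$, ODE comparison yields
\[
y_j(t)\leq C_j\big(H^{2j+1}+Ht^{-\frac j2}\big)\leq C_jH^{2j+1}\,.
\]
The last bound also holds for $j=0$.
Finally, \eqref{eq:Fenchel} gives
\[
\vn{\nabla_s^j\kappa}_\infty^2\leq L^{-1}y_j+2\sqrt{y_jy_{j+1}}\leq C_jH^{2j+2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
By Theorem \ref{thm:decay}, Proposition \ref{prop:transfer} applies with $\mu=\beta$.
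\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quarter}]
Since $2E\leq\vn{\kappa}_\infty N$, inequality \eqref{eq:Nash} implies $E^5\leq CN^6D$.
That is, $(E^{-4})'\geq cN^{-6}$, and hence
\begin{equation}\label{eq:EN}
E(t)\leq C\bigg(\int_0^tN(t')^{-6}\,dt'\bigg)^{-\frac14}\,.
\end{equation}
So (i) implies (ii).
Proposition \ref{prop:transfer} with $\mu=\frac14$ shows that (ii) implies (iii).
By \eqref{eq:Jsup} we have $(1/E)'\geq L^{-3}$, so (iii) implies (ii).
Together (ii) and (iii) give (i), because $N^2\leq2LE$.

Under these conditions, Proposition \ref{prop:transfer} shows that for $t\geq1$ the curves $t^{-\frac14}\gamma(\cdot,t)$ lie in a fixed ball, have length bounded above and away from zero, and have uniformly bounded curvature derivatives of every order.
The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW25}
B.~Andrews and G.~Wheeler, \emph{On the planar free elastic flow with small oscillation of curvature}, arXiv:2509.11129.

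\bibitem{AW26}
B.~Andrews and G.~Wheeler, \emph{Jellyfish exist}, arXiv:2601.21227.

\bibitem{Ber96}
F.~Bernis, \emph{Finite speed of propagation and continuity of the interface for thin viscous flows}, Adv. Differential Equations \textbf{1} (1996), 337--368.

\bibitem{CKSTT03}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb{T}$}, J. Amer. Math. Soc. \textbf{16} (2003), 705--749.

\bibitem{DKS02}
G.~Dziuk, E.~Kuwert and R.~Sch\"atzle, \emph{Evolution of elastic curves in $\R^n$: existence and computation}, SIAM J. Math. Anal. \textbf{33} (2002), 1228--1245.

\bibitem{EGMWW15}
M.~Edwards, A.~Gerhardt-Bourke, J.~McCoy, G.~Wheeler and V.-M.~Wheeler, \emph{The shrinking figure eight and other solitons for the curve diffusion flow}, J. Elasticity \textbf{119} (2015), 191--211.

\bibitem{LS96}
J.~Langer and D.~A.~Singer, \emph{Lagrangian aspects of the Kirchhoff elastic rod}, SIAM Rev. \textbf{38} (1996), 605--618.

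\bibitem{MPP21}
C.~Mantegazza, A.~Pluda and M.~Pozzetta, \emph{A survey of the elastic flow of curves and networks}, Milan J. Math. \textbf{89} (2021), 59--121.

\bibitem{MP21}
C.~Mantegazza and M.~Pozzetta, \emph{The {\L}ojasiewicz--Simon inequality for the elastic flow}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No.~56.

\bibitem{MR25}
T.~Miura and F.~Rupp, \emph{A new energy method for shortening and straightening complete curves}, arXiv:2504.03395.

\bibitem{MW25}
T.~Miura and G.~Wheeler, \emph{The free elastic flow for closed planar curves}, arXiv:2404.12619.

\bibitem{MW26}
T.~Miura and G.~Wheeler, \emph{Scale-critical curve diffusion flows}, arXiv:2604.01716.

\bibitem{Nash58}
J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{Nov26}
M.~Novaga, \emph{Non-migration for planar elastic flows}, arXiv:2611.07242.

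\bibitem{Sta65}
G.~Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 189--258.

\bibitem{Wid71}
K.-O.~Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\end{thebibliography}

\end{document}
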